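\documentclass[12pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{ex}{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}

\title{Ads in Conversations with Many Advertisers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conversational platform collects bids, learns which ads suit the user, and chooses when to run its auction. Banchio, Mehta and Perlroth showed that with two advertisers, each a good match with probability $p$, the second-price auction earns exactly $1/p$ times as much as the first-price auction. We compare the formats for any number $n$ of advertisers with regular values, where timing responds to bids and the second-price auction is no longer truthful. For every conversation and every equilibrium, the revenue ratio is at most $1+2/((n-1)p)$, and it is strictly below $1/p$ when $n\ge3$. Under Poisson bad news, every symmetric equilibrium of the second-price auction earns a constant fraction of the optimal revenue, so the ratio is $\Theta(1+1/(np))$ over the whole parameter range. The second-price auction therefore wins when $np$ is small. Contrary to an earlier claim, it can lose for every $n\ge3$, and the threshold is of order $np=1$. For other conversations the ratio can be as low as $8p$.
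\end{abstract}

\section{Introduction}

An AI assistant that shows ads learns about its user as the exchange goes on. Waiting helps it find an ad that will be clicked. Waiting also eliminates advertisers whose bids would have supported the price. If the platform can promise an auction format but not a time, the format decides how it weighs these two effects.

\citet{BMP} introduced this problem and solved it for two advertisers. Without reserve prices, the platform runs a second-price auction at once and postpones a first-price auction until it knows the user's interests. Their Theorem~1 states that the revenues satisfy $\pi_{2P}/\pi_{1P}=1/p$, where $p$ is the prior probability that an ad is a good match.

We ask what becomes of this theorem with $n$ advertisers. A third advertiser changes the problem, because the platform now waits when the third bid is close to the second and stops when it is not. Bids move the time of the auction, and truthful bidding is in general not an equilibrium. We therefore prove bounds that do not require solving for the equilibrium.

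Our main result determines the ratio up to an absolute constant in the Poisson bad-news model, which is the model \citet{BMP} use for more than two advertisers. For every $n$, every $p$, every regular value distribution and every symmetric equilibrium,
\[
c\Big(1+\frac1{np}\Big)\;\le\;\frac{\pi_{2P}}{\pi_{1P}}\;\le\;1+\frac{2}{(n-1)p}.
\]
The advantage of the second-price auction is thus governed by $np$, the expected number of good ads. The upper bound holds for every conversation, as does the strict bound $1/p$ for $n\ge3$ (Theorem~\ref{thm:upper}). The lower bound comes from a stronger statement: with no reserve price and no commitment to timing, the second-price auction earns a constant fraction of the optimal revenue (Theorem~\ref{thm:main}).

One would like to take $c=1$, or at least to know that the second-price auction always wins. The latter is asserted for the bad-news model in Section~4 of \citet{BMP}. It is true if advertisers bid their values, but we show that it fails in equilibrium. We give an explicit counterexample with three advertisers. More generally, for every $n\ge3$ the ranking can be reversed in all equilibria, once $p$ is close to one or $np$ exceeds a constant (Theorem~\ref{thm:reverse}). The threshold for second-price dominance is therefore of order $np=1$. Finally, the lower bound needs a restriction on the conversation: in general the ratio can be as small as $8p$, even when $np$ tends to zero (Theorem~\ref{thm:general}).

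Section~\ref{sec:model} sets up the model. Section~\ref{sec:main} proves the upper bound, the lower bound and the reversal. Section~\ref{sec:discussion} treats other conversations and the existence of equilibrium.

\subsection{Literature Review}

The closest work is \citet{BMP}, from which we take the model. For the bad-news process of \citet{KR}, they also show that the second-price auction stops earlier than the first-price auction for any $n$, and they find the exercise rule for three bids. Lemma~\ref{lem:stop} extends that rule. Their revenue comparison for $n>2$ appeals to revenue equivalence and does not account for the response of bids to the rule.

A second literature asks how information affects auction revenue. \citet{Board} shows that disclosure lowers revenue with two bidders and can raise it with many. \citet{BDPZ} find a similar contrast for click-through rates and design optimal calibrated signals when values are known; see also \citet{CLXZ}. The conversation in Theorem~\ref{thm:general} shares their idea of correlating signals across ads to keep a losing score high. In these papers the seller commits to the information, whereas ours chooses it after reading the bids. \citet{CI} study auction timing when delay thickens the market, and \citet{BBDPXZ} design efficient mechanisms for multi-round recommendations.

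Our benchmarks come from \citet{Myerson} and \citet{BK}. Revenue guarantees that need no knowledge of the prior are studied by \citet{DRY}, whose use of concave revenue curves we follow. \citet{HHT} bound the equilibrium revenue of non-truthful auctions through deviations. The new difficulty here is that raising a bid can make the platform stop sooner, and so can lower the chance of winning.

\section{Model}\label{sec:model}

There are $n\ge2$ advertisers and one ad slot. Ad $i$ is \emph{good}, meaning that the user would click on it, if $\theta_i=1$. The $\theta_i$ are independent Bernoulli variables with mean $p\in(0,1)$. We put $q=1-p$ and $K=\sum_i\theta_i$.

Advertiser $i$ has a private value $v_i$ per click. Values are independent of each other and of everything else. Their distribution $F$ is continuous and strictly increasing on its support $[\underline v,\overline v]\subset\mathbb R_+$. Let $v(u)=F^{-1}(1-u)$ and $R(u)=uv(u)$. We assume that $F$ is \emph{regular}, that is, $R$ is concave. The virtual value of type $v(u)$ is $\phi=R'(u)$. A subscript $(k)$ denotes the $k$-th largest of $n$ numbers, and $\gtrsim$, $\lesssim$ hide positive absolute constants.

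A \emph{conversation} is a filtration $(\mathcal F_t)$, satisfying the usual conditions, which the auctioneer observes. Her beliefs $\mu_t^i=\E[\theta_i\mid\mathcal F_t]$ start at $p$ and converge to $\mu^i_\infty=\theta_i$.

\begin{ex}[Poisson bad news]
Each bad ad is exposed at an independent exponential time of rate $\lambda$, and good ads generate no news. We call an ad \emph{alive} until it is exposed. An ad is alive at time $t$ with probability $s_t=p+qe^{-\lambda t}$, and all live ads share the belief $\mu_t=p/s_t$. It is convenient to draw independent uniform variables $w_i\in[0,1]$ and to let ad $i$ be good if $w_i\le p$ and alive at $t$ if $w_i<s_t$.
\end{ex}

\subsection{The Auctioneer's Problem}

The format is announced and advertisers submit bids $b_i\ge0$. The auctioneer then picks a stopping time $\tau\in[0,\infty]$. The highest score $\mu^i_\tau b_i$ wins, with uniform tie-breaking. Per click, the winner pays $b_i$ in the first-price auction and $\max_{j\ne i}\mu_\tau^jb_j/\mu_\tau^i$ in the second-price auction. There is no reserve price.

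In the first-price auction the highest score is a submartingale, so $\tau=\infty$ is optimal, and we adopt it as \citet{BMP} do. The symmetric equilibrium bid of type $v$ is then $\E[Y\mid Y\le v]$, where $Y=\max_{j\neq i}\theta_jv_j$. Revenue equals the expected second-highest value among good ads:
\begin{equation}\label{eq:fpa}
\pi_{1P}=p^2\sum_{k=1}^{n-1}kq^{k-1}\,\E v_{(k+1)}.
\end{equation}

In the second-price auction she maximizes the expected second-highest score. Unless we say otherwise, she uses the earliest optimal stopping time; this agrees with the rules in \citet{BMP}. An \emph{equilibrium} is a Bayes--Nash equilibrium of the resulting bidding game, and $\pi_{2P}$ is its revenue. It is \emph{symmetric} if all advertisers use the same strategy, which may be mixed and need not be monotone. Lower bounds need some such restriction, since even the static second-price auction has asymmetric equilibria with zero revenue.

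We use the following facts from \citet{Myerson}. In equilibrium, let $X_i(v)$ be the probability that $i$ wins given that he is good and best responds with value $v\ge0$. Then $X_i$ is nondecreasing, and his expected payment given that he is good is
\begin{equation}\label{eq:payment}
\int_0^v\big(X_i(v)-X_i(v')\big)\,dv'.
\end{equation}
Revenue is at most the expected virtual value of the clicked ad, counted as zero if there is no click. Equality holds if $\underline v=0$. The optimal revenue with full commitment is $\pi^*=\E\max_i\theta_i\phi_i^+$. If $X$ is the optimal interim allocation as a function of $u$, then $np\int X\le1$, and $\int R'X\le R(\int X)$ by concavity. Hence
\begin{equation}\label{eq:exante}
\pi^*\le np\,\max\big\{R(u):u\le\min\{1,1/(np)\}\big\}.
\end{equation}

We also use two classical inequalities. For regular $F$, a static second-price auction with $k+1$ bidders earns at least the optimal revenue from $k$ bidders \citep{BK}. Two bounded nondecreasing functions of independent real random variables have nonnegative covariance \citep{Harris}.

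\section{Auction formats and the number of advertisers}\label{sec:main}

\subsection{Arbitrary conversations}

We begin by comparing the first-price auction with the optimum.

\begin{lemma}\label{lem:bench}
We have $\Pr(K\ge1)\le np/(1+(n-1)p/2)$, and
\[
\max\Big\{1,\frac1{2np}\Big\}\le\frac{\pi^*}{\pi_{1P}}\le1+\frac2{(n-1)p}.
\]
\end{lemma}
\begin{proof}
Let $a=\Pr(K\ge1)$, let $J$ be the index of the first good ad, and let $m=p\,\E[n-J\mid K\ge1]$. Given $J$, the later qualities are independent with mean $p$, so $np=\E K=a(1+m)$. Since $\Pr(J=j)$ decreases in $j$, we have $m\ge(n-1)p/2$. This proves the first claim.

By the Bulow--Klemperer inequality, the expected second-highest good value given $J$ is at least the optimal revenue from advertisers $J+1,\dots,n$. By symmetry that revenue is at least $\pi^*(n-J)/n$. Thus $\pi_{1P}\ge\pi^*am/(np)=\pi^*m/(1+m)$, which gives the upper bound.

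Clearly $\pi^*\ge\pi_{1P}$. If $np\le1$, then $m\le1$, and offering the monopoly price to ad $J$ gives $\pi^*\ge\frac{np}2\max R$. On the other hand, $\pi_{1P}\le\binom n2p^2\,\E\min\{v_1,v_2\}\le n^2p^2\max R$, because $\E\min\{v_1,v_2\}=2\int_0^1R$.
\end{proof}

\begin{theorem}\label{thm:upper}
For every conversation, every exercise policy, optimal or not, and every equilibrium of the second-price auction,
\[
\frac{\pi_{2P}}{\pi_{1P}}\le1+\frac{2}{(n-1)p},\qquad\text{and}\qquad\frac{\pi_{2P}}{\pi_{1P}}<\frac1p\quad\text{if }n\ge3.
\]
\end{theorem}
\begin{proof}
The first bound follows from Lemma~\ref{lem:bench} and $\pi_{2P}\le\pi^*$.

For the second, fix the values and bids. If some bid is positive, the belief about the winner is at least the belief about a highest bidder. By optional sampling a click then occurs with probability at least $p$. The same holds if all bids are zero. Also, the $k$ highest-value advertisers together receive a click with probability at most $1-q^k$. The expected virtual value of the clicked ad is therefore at most $p\phi_{(1)}$ if $\phi_{(1)}<0$, and at most $\sum_kpq^{k-1}\phi^+_{(k)}$ otherwise. Put $e_1=\E\phi_{(1)}$ and $e_k=\E\phi^+_{(k)}$ for $k\ge2$. Put $A_k=k\,\E v_{(k+1)}$ for $k<n$, and $A_n=0$. By \eqref{eq:fpa},
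\begin{equation}\label{eq:abel}
\frac{\pi_{1P}}p-\pi_{2P}\ge p\sum_{k=1}^nq^{k-1}(A_k-e_k).
\end{equation}

Let $U_1<\dots<U_{n-1}$ be the order statistics of $n-1$ uniform variables, let $U_n=1$, and let $\bar R(u)=\max_{[0,u]}R$. The densities of order statistics give $e_1=A_1$ and
\[
A_k=n\,\E R(U_k)\quad(k<n),\qquad B_m:=\sum_{k\le m}\E\phi_{(k)}^+=n\,\E\bar R(U_m).
\]
Given $U_{m+1}=u$, the first $m$ points are uniform on $[0,u]$. The mean of a nonnegative concave function on an interval is at least half its maximum. So for $2\le m\le n-1$,
\[
\sum_{k\le m}A_k\ge\frac m2B_{m+1}\ge B_{m+1}>B_m\ge\sum_{k\le m}e_k .
\]
Taking $m=n-1\geq 2$ also gives $\sum_{k\le n}A_k\ge B_n\ge\sum_{k\le n}e_k$. All partial sums of $A_k-e_k$ are thus nonnegative, and the second is positive. Summation by parts shows that the right side of \eqref{eq:abel} is positive.
\end{proof}

The two-advertiser ratio $1/p$ is therefore the largest possible, and no other number of advertisers attains it.

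\subsection{Bad-news conversations}

For the rest of Section~\ref{sec:main} the conversation is Poisson bad news. Let $a_1\ge a_2\ge\cdots$ be the live bids at time $t$, padded with zeros. Stopping yields $\mu_ta_2$. The auctioneer continues exactly when the value of her stopping problem exceeds this amount. Let
\[
W_t=\mu_t\sum_{k\ge3}(1-\mu_t)^{k-3}a_k,
\]
which is the expected highest good bid outside the top two.

\begin{lemma}\label{lem:stop}
At any finite time $t$:
\begin{enumerate}
\item[(i)] if $a_2<2a_3$, she continues;
\item[(ii)] if $\mu_ta_2\ge2W_t$, she stops;
\item[(iii)] if she continues, she also continues when bids are raised or exposed ads are revived, provided that $a_2$ does not change.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\dot\mu_t=\lambda\mu_t(1-\mu_t)$, and each live ad is exposed at rate $\lambda(1-\mu_t)$. The revenue process thus has drift $\lambda\mu_t(1-\mu_t)(2a_3-a_2)$, which proves (i).

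For (ii), let $\zeta$ be the first exposure among the current top two ads. For $r\ge t$, let $W_r$ be the expected highest good bid among the other ads. This is a bounded martingale, and $W_r/\mu_r$ is nonincreasing along every path. The process equal to $\mu_ra_2$ before $\zeta$ and to $W_r$ afterwards dominates revenue. Its drift before $\zeta$ is $\lambda(1-\mu_r)(2W_r-\mu_ra_2)\le0$. It is a supermartingale, so stopping at $t$ is optimal.

For (iii), the value of the problem is nondecreasing in each bid, and an exposed ad is equivalent to a live ad with bid zero. The reward from stopping is unchanged.
\end{proof}

By (ii), she stops as soon as at most two positive bids are alive. At least two ads are therefore alive at the auction, and the highest live bid wins. A zero bid can win only if all bids are zero.

The main step is to show that advertisers cannot sustain low bids. Fix $M=3000$, $\delta=10^{-5}$ and $\gamma=3/2$. Call the market \emph{large} if $np\ge4M$ and \emph{small} otherwise, and set
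\[
(u_0,\eta)=\begin{cases}\big(2M/(np),\ 1/(np)\big)&\text{in a large market,}\\ \big(1-\delta/2,\ 1/2\big)&\text{in a small market.}\end{cases}
\]
Let $v_0=v(u_0)$. A \emph{level} is an integer power of $\gamma$, and $\hat y$ is the highest level not above $v_0/5$.

\begin{proposition}\label{prop:bids}
In every symmetric equilibrium, each advertiser bids at least $\hat y$ with probability greater than $\eta/2$.
\end{proposition}

A higher bid is useful only if a rival close below it keeps the auctioneer waiting. The proof finds a level at which such a rival is present in a constant share of the relevant histories.

\begin{proof}
Let $B$ be a random equilibrium bid. Put $h(y)=\Pr(B\ge y)$ and $\Gamma(y)=1-h(y)$. For a level $y$, put $I(y)=[y/\gamma,y)$ and $g(y)=\Pr(B\in I(y))$. Suppose for contradiction that $h(\hat y)\le\eta/2$.

\medskip\noindent\emph{Step 1: an incentive constraint.}
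Fix advertiser $i$ and condition throughout on his ad being good. Let $X(b)$ be his probability of winning with bid $b$. Let $\bar X$ be the supremum of $X(y)$ over levels $y\le\hat y$. Then
\begin{equation}\label{eq:Xbar}
\bar X\ge(1-h(\hat y))^{n-1}\ge2^{-(n-1)}.
\end{equation}
The price never exceeds the winning bid, so a best response $b$ of type $v$ satisfies $vX(b)\ge(v-y)X(y)$. Hence
\begin{equation}\label{eq:IC}
X(b)\ge\tfrac45\bar X\quad\text{for every best response $b$ of a type }v\ge v_0.
\end{equation}
Since $X(0)=\Pr(B=0)^{n-1}/n\le\bar X/2$, these types do not bid zero. Thus $\Pr(B>0)\ge u_0$.

\medskip\noindent\emph{Step 2: choosing a level.}
Let $y_0\le\hat y$ be the lowest level with $h(y_0)<\eta$. In a large market, let $\ell\le y_0$ be the lowest level with $h(\ell)<2/(np)$. In a small market, let $\ell=0$. The lowest levels exist by Step~1. Let $y$ maximize $\sqrt y\,g(y)$ over levels in $[\ell,y_0]$, and write $g=g(y)$. Then $g>0$, because $g(y_0)>0$. Also
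\begin{equation}\label{eq:hy}
h(y/\gamma)\ge\eta\ge2h(\hat y).
\end{equation}
For levels $y\gamma^d\in[\ell,y_0]$ we have $g(y\gamma^d)\le\gamma^{-d/2}g$. Since $\sum_{d\ge1}\gamma^{-d/2}<4.5$, it follows that $\E[B;\,\ell\le B<y/\gamma]\le4.5\,yg$. In a large market the intervals $I(y')$ with $y'\in[\ell,y_0]$ have total mass at least $1/(np)$, so
\[
\frac\ell{np}\le\sum_{y'\in[\ell,y_0]}\min\{y,y'\}\,g(y')\le10\,yg .
\]
In both markets, therefore,
\begin{equation}\label{eq:m}
m:=\E[B;\,\ell\le B<y/\gamma]+\frac{4\ell}{np}\le45\,yg .
\end{equation}
In a small market, $\frac12<\Gamma(y_0)\le\Gamma(y)+4.5g\le5.5\,\Gamma(y)$, so $\Gamma(y)\ge1/11$.

\medskip\noindent\emph{Step 3: waiting out the high rivals.}
Call a rival \emph{high} if he bids at least $y$, and \emph{low} otherwise. Let $\sigma$ be the first time at which at most one high rival is alive. For $b\le y$, let $\cE_b$ be the event that all high rivals are bad and that, when $i$ bids $b$, the auctioneer does not stop before $\sigma$. A bid $b<y$ can win only on $\cE_b$.

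Before $\sigma$, the second-highest live bid is determined by the high rivals. By Lemma~\ref{lem:stop}(iii), $\cE_b\subset\cE_y$. For the same reason $\cE_b$ is \emph{monotone}: it is preserved if a low rival lives longer or raises his bid within $[0,y)$. It depends on the lifetimes of low rivals only up to $\sigma$.

Suppose that $b<y$, that $\cE_b$ holds, and that at least two rivals are high. Then she continues just before $\sigma$, and Lemma~\ref{lem:stop}(ii) gives
\begin{equation}\label{eq:need}
y\le2W_{\sigma-}/\mu_\sigma .
\end{equation}
Here $W_{\sigma-}$ is her expectation of the highest good bid among $i$ and the low rivals alive at $\sigma$.

A \emph{supporter} is a rival who bids in $I(y)$ and is alive at $\sigma$. Let $S$ be the number of supporters. Suppose that $i$ bids $y$ and that $\cE_y$ holds. If no rival is high, he wins. Otherwise, by Lemma~\ref{lem:stop}(i), she continues after $\sigma$ as long as both a supporter and the last high rival are alive. So $i$ wins if a supporter outlives that rival. Since that rival is bad, memorylessness gives this probability at least $1/2$. Hence
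\begin{equation}\label{eq:support}
\Pr(\cE_y,\,S\ge1)\le2X(y)\le2\bar X .
\end{equation}

\medskip\noindent\emph{Step 4: the main estimate.}
For each low rival $j$ put
\[
\omega_j=b_j\,\mathbf 1\{\ell\le b_j<y/\gamma,\ j\text{ alive at }\sigma\}+\frac{4\ell s_\sigma}{np},
\]
and let $\Omega=\sum_j\omega_j$. Let $\cA$ be the event that $S\ge1$, or $\Omega\ge y/4$, or at most one rival is high. We claim that
\begin{equation}\label{eq:key}
\Pr(\cE_y\cap\cA)\le364\,\bar X .
\end{equation}

Condition on the identities, bids and lifetimes of the high rivals, all of them bad. This fixes $\sigma$ and leaves the low rivals independent. For a low rival $j$, consider the event that $\cE_y$ holds and that no other rival is a supporter. Let $f_j$ be its probability given that $j$ is a supporter. By monotonicity, its probability is at most $f_j$ given any bid $b_j<y/\gamma$ and any lifetime. It is also at most $f_j$ given that $b_j\in I(y)$ and $j$ is exposed by $\sigma$, and on that event $\omega_j$ is constant. Therefore
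\[
\E[\Omega;\,\cE_y,\,S=0]\le\sum_jf_j\,\E\omega_j\le\frac{s_\sigma m}{\Gamma(y)}\sum_jf_j=\frac mg\,\Pr(\cE_y,\,S=1).
\]
Remove the conditioning. By \eqref{eq:m}, \eqref{eq:support} and Markov's inequality,
\[
\Pr(\cE_y,\,S=0,\,\Omega\ge y/4)\le360\,\bar X .
\]

If at most one rival is high, then $\sigma=0$. If also $S=0$, then at most one rival bids $y/\gamma$ or more. With $h'=h(y/\gamma)$, this has probability
\[
(1-h')^{n-1}+(n-1)h'(1-h')^{n-2}\le2(1-h'/2)^{n-1}\le2\bar X,
\]
by the binomial theorem, \eqref{eq:hy} and \eqref{eq:Xbar}. Adding \eqref{eq:support} to the last two bounds proves \eqref{eq:key}.

\medskip\noindent\emph{Step 5: large markets.}
Bids $b$ with $h(b)<M/(np)$ have mass at most $M/(np)=u_0/2$. So some type $v\ge v_0$ has a best response $b$ with $h(b)\ge M/(np)$. In particular $b<\ell\le y$.

Let $n'$ be the number of low rivals. Suppose that $\cE_b$ holds, $n'\ge n/4$, $S=0$, and at least two rivals are high. Then \eqref{eq:need} and $1/\mu_\sigma=s_\sigma/p$ give
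\[
\frac y2\le\frac\ell{\mu_\sigma}+\sum_{j\text{ low}}b_j\mathbf 1\{b_j\ge\ell,\ j\text{ alive at }\sigma\}\le\Omega .
\]
Thus $\cE_b\cap\{n'\ge n/4\}\subset\cE_y\cap\cA$. Since $h(y)<2/(np)<1/256$, we also have
\[
\Pr(n'<n/4)\le2^{n-1}h(y)^{(n-1)/2}\le8^{-(n-1)}\le\bar X/4 .
\]

Let $J$ count the good rivals with bids in $[b,y)$. Given all bids and lifetimes, $i$ wins with probability at most $\mathbf 1_{\cE_b}/(1+J)$. Condition on the high rivals, with $n'\ge n/4$. Then $J$ is binomial with $n'$ trials and success probability at least $(M-2)/n$, so $\E[1/(1+J)]\le4/(M-2)$. In the bids and lifetimes of the low rivals, $\mathbf 1_{\cE_b}$ is nondecreasing and $1/(1+J)$ is nonincreasing. Harris's inequality and \eqref{eq:key} give
\[
X(b)\le\frac{4\cdot364}{M-2}\bar X+\frac14\bar X<\frac45\bar X,
\]
contradicting \eqref{eq:IC}.

\medskip\noindent\emph{Step 6: small markets.}
Let $B^\circ$ be the bid of the longest-lived rival, the one with the smallest $w_j$. It is distributed as $B$, independently of all lifetimes and of the other bids. This rival is alive at the auction. So a bid $b$ can win only if $b\ge B^\circ$, and it wins at most half of the time when $b=B^\circ$. Let $y_*\le\hat y$ be the lowest level with $\Gamma(y_*)\ge\delta$. It exists because $\Pr(B=0)\le\delta/2$.

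Suppose first that $\Gamma(y_*)<10\delta$, so that $y_*<y$. Some type $v\ge v_0$ has a best response $b<y_*$. Monotonicity in $B^\circ$ gives
\[
X(b)\le\Pr(\cE_b,\,B^\circ\le b)\le\frac{10\delta}{1/11-10\delta}\,\Pr(\cE_b,\,b\le B^\circ<y).
\]
On the last event the longest-lived rival is alive at $\sigma$. If $S=0$, then $\Omega\ge B^\circ\ge b$. If moreover two rivals are high, \eqref{eq:need} gives $y\le2(b+\Omega)\le4\Omega$. The event thus lies in $\cE_y\cap\cA$. By \eqref{eq:key}, $X(b)\le\bar X/2$, contradicting \eqref{eq:IC}.

Suppose instead that $\Gamma(y_*)\ge10\delta$, so that $g(y_*)\ge0.9\,\Gamma(y_*)$. Define the event $\cE_{y_*}$ as in Step~3, with $y_*$ in place of $y$. Draw the bid of $i$ from the law of $B$ given $B<y_*$. His chance of beating $B^\circ$, with ties counted half, is nonincreasing in $B^\circ$ and has mean $1/2$ given $B^\circ<y_*$. By Harris's inequality and monotonicity,
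\[
\E[X(B)\mid B<y_*]\le\tfrac12\Pr(\cE_{y_*},B^\circ<y_*)\le\tfrac59\Pr\big(\cE_{y_*},B^\circ\in I(y_*)\big)\le\tfrac59\bar X .
\]
The last inequality holds because on that event a supporter outlives every high rival, so the bid $y_*$ wins. But at least $95\%$ of the bids below $y_*$ come from types $v\ge v_0$. By \eqref{eq:IC} the left side is at least $0.76\,\bar X$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property. Under Poisson bad news, for all $n\ge2$, $p\in(0,1)$ and regular $F$, every symmetric equilibrium of the second-price auction satisfies $\pi_{2P}\ge3c\,\pi^*$. Consequently
\[
c\Big(1+\frac1{np}\Big)\le\frac{\pi_{2P}}{\pi_{1P}}\le1+\frac2{(n-1)p}.
\]
\end{theorem}
\begin{proof}
Let $N$ be the number of bids that are at least $\hat y$. If $N\ge2$, the auctioneer can wait until only two of them are alive, or forever if that never happens. The price is then at least $\hat y$. If two or more of these $N$ ads are good, the winner is good. If exactly one is good, it wins with probability $1/2$ by symmetry. By Harris's inequality,
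\[
\pi_{2P}\ge\frac{\hat y}2\,\E\big[(1-q^N)\mathbf 1\{N\ge2\}\big]\ge\frac{\hat y}2\,\Pr(N\ge2)\,\big(1-(1-p\,h(\hat y))^n\big).
\]
Proposition~\ref{prop:bids} gives $nh(\hat y)\ge1/2$ and $np\,h(\hat y)\ge\min\{1,np\}/4$. Since $\hat y\ge2v_0/15$, we obtain $\pi_{2P}\gtrsim\min\{1,np\}\,v_0$.

In a large market, concavity gives $R(u)\le2R(u_0)$ for $u\le u_0\le1/2$, so $\pi^*\le4Mv_0$ by \eqref{eq:exante}. In a small market it gives $\max R\le2R(u_0)/\delta$, so $\pi^*\le2np\,v_0/\delta$. In both cases $\pi^*\lesssim\min\{1,np\}\,v_0$, which proves the first claim. The displayed bounds follow from Lemma~\ref{lem:bench}.
\end{proof}

When good ads are scarce, a first-price bidder expects to be the only good one and bids little. A second-price auctioneer stops while a rival is still alive, and that rival's bid does the work of a reserve price. The theorem shows that manipulating her timing removes at most a constant share of the optimal revenue, bounded away from all of it.

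\subsection{Reversing the ranking}

With truthful bids the second-price auction earns at least $\pi_{1P}$, because waiting forever earns exactly that. In equilibrium, however, the second-highest bidder has a reason to shade: he can win only if the auctioneer waits.

\begin{ex}\label{ex:three}
Let $n=3$ and $p=0.97$. Put $\alpha=(1-p^2)/2$ and $L=(4-6\alpha)/(3\alpha)$, and define $F$ on $[0,1]$ by
\[
F^{-1}(x)=\sqrt x\,\Big(1+\frac{1-x}{6(1+Lx)}\Big).
\]
Then $F$ is regular, the strategy $\beta(v)=\sqrt{F(v)}$ is a symmetric equilibrium of the second-price auction, and $\pi_{2P}<\pi_{1P}$. The calculations are in Appendix~\ref{app}.
\end{ex}

The reversal is not special to this example or to a choice of equilibrium.

\begin{theorem}\label{thm:reverse}
There is an absolute constant $c'>0$ with the following property. If $n\ge3$ and $(1-p)^{n-2}\le c'$, there is a regular $F$ with $\underline v=0$ such that, under Poisson bad news, every equilibrium of the second-price auction, symmetric or not, satisfies
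\[
\pi_{2P}\le\big(1-c'(1-p)\big)\,\pi_{1P}.
\]
\end{theorem}
\begin{proof}
We choose $F$ so that the first-price auction falls short of $\pi^*$ by at most $2q^{n-1}$, while the second-price auction falls short by at least a constant times $q$. We take $c'\le e^{-2}$, which forces $np\ge2$. Fix an absolute constant $\varepsilon\in(0,0.1)$ so small that
\begin{equation}\label{eq:eps}
\frac1e\int_\varepsilon^1\frac{z-\varepsilon}{(z+\varepsilon)^2}\,dz\ge26 .
\end{equation}

Index types by $z=npu$. Let $v(u)=1/(z+\varepsilon)$ for $u\le u_1$, and extend $R$ linearly to $R(1)=0$. Here $u_1<1$ is so close to one that $npu_1>1$ and $(1-pu_1)^{n-1}\le2q^{n-1}$. The virtual value is $\psi(z)=\varepsilon/(z+\varepsilon)^2$ for $u<u_1$ and a negative constant afterwards, so $F$ is regular. Since $npR\le1$, we have $\pi^*\le1$ and
\begin{equation}\label{eq:fpaloss}
\pi^*-\pi_{1P}=\int_{u_1}^1\big(-R'(u)\big)\,np(1-pu)^{n-1}du\le2q^{n-1}.
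\end{equation}

Fix an equilibrium and put $D=\pi^*-\pi_{2P}$. Define the \emph{loss} as $\max_i\theta_i\phi_i^+$ minus the positive part of the virtual value of the clicked ad. The loss is nonnegative, and its mean is at most $D$. By \eqref{eq:fpaloss} and $\pi_{1P}\le1$, it suffices to prove $D\gtrsim q$. We may therefore assume that $D$ is below any fixed absolute constant.

\medskip\noindent\emph{Step 1: the highest types bid high.}
Let $z'<z''$ be the two smallest indices of good ads, taken to be infinite if absent. Let $\chi$ be the probability that $z'\le1$ and that the ad with index $z'$ is not the one clicked. A union bound over pairs gives $\Pr(z'\le1,\ z''\le z'+t)\le t$. Hence
\[
\chi\le t+\frac{D}{\psi(1)-\psi(1+t)}\qquad\text{for all }t>0,
\]
and we may assume $\chi\le\varepsilon^3/12$.

Write $X_i(z)$ for the winning probability of a good advertiser $i$ with index $z$. Its efficient counterpart is $X^*(z)=(1-z/n)^{n-1}$. With $\Delta_i=|X_i-X^*|$, we have $\frac1n\sum_i\int_0^1\Delta_i\le2\chi$. On $[0,1]$ the slope of $X^*$ is at most $-1/e$. By \eqref{eq:payment} and \eqref{eq:eps}, a good advertiser with index $z\le\varepsilon$ pays in expectation at least
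\[
\int_\varepsilon^1\frac{X_i(z)-X_i(r)}{(r+\varepsilon)^2}\,dr\ge26-\frac1{\varepsilon^{2}}\Big(\Delta_i(z)+\int_0^1\Delta_i\Big).
\]
The subtracted term has average at most $4\chi/\varepsilon^3\le1/3$ over $i$ and $z\in[0,\varepsilon]$. So at least two thirds of these types pay $25$ or more. For almost every type all best responses give the same expected payment, and the price is at most the bid. These types therefore bid at least $25$.

Call $i$ \emph{strong} if $z_i\le\varepsilon$ and $b_i\ge25$, and write the probability of this as $\xi_i\varepsilon/(np)$. Then $\xi_i\le1$ and $\sum_i\xi_i\ge2n/3$. As $n\ge3$, we get $\sum_{i<j}\xi_i\xi_j\ge n^2/9$.

\medskip\noindent\emph{Step 2: few bids are high.}
Let $h_k=\Pr(b_k\ge10)$, and let $N$ count the good ads with bids of at least $10$. The auctioneer can wait forever and $\pi_{2P}\le1$, so $\Pr(N\ge2)\le0.1$. From
\[
0.9\le e\,\E e^{-N}\le\exp\Big(1-(1-1/e)\sum_kph_k\Big)
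\]
we get $\sum_kph_k\le2$. An ad other than $k$ is clicked with probability at least $\frac23(1-1/e)-\chi\ge0.4$. If $k$ is good and bids at least $10$, such a click requires $N\ge2$. Hence $0.4\le1-ph_k+0.1$, that is, $ph_k\le0.7$.

\medskip\noindent\emph{Step 3: she stops too early.}
Let $t_0$ be the first time with $\mu_{t_0}\ge4/5$. Then $p\le s_{t_0}\le5p/4$ and $\mu_{t_0}(1-\mu_{t_0})\ge q/7$. By Step~2, $s_{t_0}h_k\le7/8$ and $\sum_ks_{t_0}h_k\le5/2$, so $\prod_k(1-s_{t_0}h_k)\ge8^{-3}$. Consider the event that exactly two ads alive at $t_0$ bid at least $10$, and that both are strong. By Step~1 it has probability at least $\varepsilon^2/(9\cdot8^3)$.

On this event she has stopped by $t_0$, by Lemma~\ref{lem:stop}(ii). The winner is either one of the two strong ads or an ad exposed by $t_0$. Given the history up to $t_0$, with probability at least $q/7$ the winner is bad while a strong ad is good. The loss is then at least $\psi(\varepsilon)$. Thus $D\gtrsim q$.
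\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:reverse} locate the threshold. If $np\le c$, the second-price auction wins for every regular $F$ and every symmetric equilibrium. If $n\ge3$ and $np\ge3\log(1/c')$, it loses in every equilibrium for some regular $F$.

\section{Discussion}\label{sec:discussion}

\paragraph{Other conversations.} With two advertisers the ratio $1/p$ does not depend on how information arrives. With many it does. The next result gives a lower bound for all conversations, and shows that it is tight up to a constant when $p$ is $4/n^2$.

\begin{theorem}\label{thm:general}
(i) For every conversation, every optimal exercise policy and every symmetric equilibrium, $\pi_{2P}/\pi_{1P}\gtrsim\min\{p,n^{-2}\}$.

(ii) Let $n$ be sufficiently large, $p=4/n^2$, and $F$ uniform on $[1,2]$. There are a conversation and a symmetric equilibrium with $\pi_{2P}/\pi_{1P}\le8p$.
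\end{theorem}
\begin{proof}
(i) Put $\kappa=\min\{1,np\}$, $\tilde u=\kappa/(2np)$ and $\tilde v=v(\tilde u)$. By \eqref{eq:exante}, concavity and Lemma~\ref{lem:bench}, $\pi_{1P}\le2\kappa\pi^*\le2\kappa^2\tilde v$.

Apply the first claim of Lemma~\ref{lem:bench} with $p\tilde u$ in place of $p$. It shows that some good ad has value at least $\tilde v$ with probability at most $np\tilde u(1-\kappa/9)$. Since each $X_i$ is monotone, some advertiser $i$ has utility at most $p\tilde v(1-\kappa/9)$ at value $\tilde v$. By optional sampling, bidding $\tilde v$ gives him
\[
\E\Big(\mu^i_\tau\tilde v-\max_{j\ne i}\mu^j_\tau b_j\Big)^+\ge p\,\E\Big(\tilde v-\sum_{j\ne i}b_j\Big)^+ .
\]
With $h(t)=\Pr(b_j\ge t)$, it follows that $\int_0^{\tilde v}nh(t)\,dt\ge\tilde v\kappa/9$. Let $r$ be the average of $\min\{1,nh\}^2$ over $[0,\tilde v]$. Since $nh\le\min\{1,nh\}+n\min\{1,nh\}^2$, we have $\kappa/9\le\sqrt r+nr$. So $r\gtrsim\min\{\kappa^2,\kappa/n\}$. Stopping at once gives $\pi_{2P}\ge p\,\E b_{(2)}\gtrsim p\tilde vr$. The claim follows because $\kappa\le np$.

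\medskip
(ii) News arrives at times $1$, $2$ and $3$. If $K=0$, this is revealed at time $1$. Otherwise a \emph{leader} is drawn uniformly from the good ads, and the conversation proceeds as follows.
\begin{itemize}
\item At time $1$ it names a \emph{favorite}. This is the leader with probability $1/2$, and otherwise a uniformly random other ad.
\item At time $2$ it names the leader and a set of \emph{challengers}. If $K\ge2$, these are the other good ads. If $K=1$, they are decoys, drawn from the law that this set has given the leader and $K\ge2$.
\item At time $3$ it reveals $\theta$.
\end{itemize}
Let $\rho=\Pr(K\ge2\mid K\ge1)\sim2/n$. A given non-leader is good with probability at most $p$, and so is a challenger with probability at most $p/\rho=O(1/n)$. At time $1$ the beliefs are $\mu^+\sim1/2$ for the favorite and $\mu^-\sim1/(2n)$ for the others. At time $2$ they are $1$ for the leader, $\rho$ for the challengers and $0$ for the rest.

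We show that it is an equilibrium for everyone to bid $b^*=8p$. Let $i$ bid $b$ while the others bid $b^*$. Stopping at time $0$ yields $pb^*$, and waiting until time $3$ yields at least $(2-o(1))pb^*$. So she waits. From now on condition on $K\ge1$. Waiting from time $1$ until time $3$ yields at least $(1-o(1))b^*/n$. If $i$ is the favorite or $b\le b^*$, stopping at time $1$ yields only $\mu^-b^*$, so she waits. If $b\ge b^*$, stopping at time $2$ yields at least $\rho b^*$ and waiting longer yields exactly $\rho b^*$, so she stops by time $2$. In particular, the bid $b^*$ gives type $v$ the payoff $(v-\rho b^*)/n$.

Suppose $b<b^*/\rho$. If she stops at time $1$, then $i$ is not the favorite and he loses, because $\mu^-/\rho\sim1/4$. Later he can win only as the leader. He then gets at most $v-\rho b^*$ if she stops at time $2$. If she waits until time $3$, then $b<b^*$, and he gets at most $(1-\rho)v\le v-\rho b^*$.

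Suppose $b\ge b^*/\rho$. If $i$ is not the favorite, stopping at time $1$ yields at least $(1/4-o(1))b^*$, while waiting yields at most $(\rho+p/\rho)b^*$. So she stops. His payoff is then at most
\[
\frac{\mu^+v}n+\frac{n-1}n(\mu^-v-\mu^+b^*)^+\le\max\Big\{\frac{\mu^+v}n,\ \frac vn+2p-\frac{b^*}3\Big\}\le\frac{v-\rho b^*}n,
\]
where we used $\Pr(\theta_i=1\mid K\ge1)\le1/n+p$. No deviation is profitable.

Unconditionally, $\pi_{2P}=b^*\Pr(K\ge2)$, while $\pi_{1P}\ge\Pr(K\ge2)$.
\end{proof}

For the same $n$, $p$ and $F$, Theorem~\ref{thm:main} gives a ratio of order $n$ under bad news. A change in the conversation alone can thus move the ratio from order $n$ to order $n^{-2}$.

\paragraph{Existence of equilibrium.} Under bad news, truthful bidding is an equilibrium whenever $\overline v\le2\underline v$. A bid of at most $\underline v$ never wins. After any higher bid, Lemma~\ref{lem:stop} shows that she waits until two ads remain, so timing does not depend on the bid. In this case
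\[
\pi_{2P}=\pi_{1P}+\tfrac12\,np\,q^{n-1}\,\E\min\{v_1,v_2\},
\]
which gives the ratio $1/p$ when $n=2$.

We have not proved that a symmetric equilibrium exists for every $F$ when bids are real numbers. With a finite set of bids one always exists, by Kakutani's theorem applied to the bid distribution, and the guarantee $\pi_{2P}\ge3c\,\pi^*$ holds there too. It suffices that the set contain $0$, that its least positive element be a level $y_{\min}\le\hat y$, and that it contain every level in $[y_{\min},\hat y]$. To see this, define $\bar X$ over the available levels. The proof of Proposition~\ref{prop:bids} deviates only to $\hat y$, $y$ and $y_*$. The last two are available because $g(y)$ and $g(y_*)$ are positive.

\section{Conclusion}

Under bad news, the two-advertiser ratio $1/p$ generalizes to $\Theta(1+1/(np))$. The second-price auction without a reserve stays within a constant factor of the optimum in markets of every size, while the first-price auction does not when good ads are scarce. Two other features of the two-advertiser case are lost: the second-price auction need not earn more, and its revenue depends on how information arrives.

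Our constants $c$ and $c'$ are very small, and we have not tried to optimize them. We also leave open the worst conversation for a fixed $n\ge3$ as $p$ tends to zero. There our results place the ratio between order $p$ and order $1/p$.

\appendix

\section{Calculations for Example~\ref{ex:three}}\label{app}

Here $\alpha=0.02955$ and $43<L<44$.

\paragraph{Regularity.} As a function of $x=1-u$, the revenue curve is
\[
R=(1-x)\sqrt x+\tfrac16\sqrt x\,k(x),\qquad k(x)=\frac{(1-x)^2}{1+Lx}.
\]
We have $k\ge0$, $k'\le0$ and
\[
x^2k''(x)=\frac{2(1+L)^2x^2}{(1+Lx)^3}\le\frac{8(Lx)^2}{(1+Lx)^3}\le\frac{32}{27}.
\]
Hence $x^{3/2}R''\le-\frac14+\frac16\cdot\frac{32}{27}<0$. So $R$ is strictly concave. Since it vanishes at $x=1$, the function $F^{-1}(x)=R/(1-x)$ is strictly increasing. Thus $F$ is a regular distribution on $[0,1]$.

\paragraph{Equilibrium.} By Lemma~\ref{lem:stop}, the auctioneer stops at once if $a_2\ge2a_3$, and otherwise at the first exposure. Given that $i$ is good, each rival is the first to be exposed with probability $\alpha$. Rival bids have distribution function $b^2$ on $[0,1]$. Let $y>z$ be the two rival bids.

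If $b>y$, then $i$ wins. He pays $y$, except that he pays $z$ with probability $\alpha$ when $z>y/2$. If $b/2<z<b<y$, he wins with probability $\alpha$ and pays $z$. Otherwise he loses. For $b\in[0,1]$, his winning probability and expected payment, given that he is good, are therefore
\[
X(b)=b^4+\tfrac32\alpha\,b^2(1-b^2),\qquad P(b)=\tfrac45\Big(1-\frac\alpha6\Big)b^5+\tfrac76\alpha\,b^3(1-b^2).
\]
Differentiating gives, for $b>0$,
\[
X'(b)=3\alpha b\,(1+Lb^2)>0,\qquad P'(b)=F^{-1}(b^2)\,X'(b).
\]
The payoff $vX(b)-P(b)$ thus has derivative $(v-F^{-1}(b^2))X'(b)$, and it is maximized at $b=\sqrt{F(v)}$. Bids above $1$ give the same payoff as the bid $1$.

\paragraph{Revenue.} Since $\E b^3=2/5$ and $\E b^5=2/7$,
\[
\pi_{2P}=3p\,\E P(b)=\frac p{35}(24+10\alpha)=\frac p{35}\cdot24.2955 .
\]
For the first-price auction, $F^{-1}(x)\ge\sqrt x$ gives $\E v_{(3)}\ge16/35$. Using $\frac x{1+Lx}\ge\frac1L\big(1-\frac1{Lx}\big)$,
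\[
\E v_{(2)}=\frac{24}{35}+\int_0^1\frac{x^{3/2}(1-x)^2}{1+Lx}\,dx\ge\frac{24}{35}+\frac{16}{105L}\Big(1-\frac7L\Big)>\frac{24.1}{35}.
\]
By \eqref{eq:fpa},
\[
\pi_{1P}=p^2\big(\E v_{(2)}+2q\,\E v_{(3)}\big)>\frac p{35}\cdot0.97\,(24.1+0.96)=\frac p{35}\cdot24.3082>\pi_{2P}.
\]

\end{document}
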